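\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\stag}[1]{\href{https://stacks.math.columbia.edu/tag/#1}{Tag #1}}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{keyprop}{Proposition \ref{prop:domination}}

\theoremstyle{definition}
\newtheorem{remarks}[subsubsection]{Remarks}
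\newtheorem*{question}{Question}

\numberwithin{equation}{subsubsection}

\title[\'Etale ascent of splinters by interpolation]{\'Etale ascent of (derived) splinters by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Datta and Tucker that an essentially \'etale algebra $S$ over a Noetherian splinter $R$ is a splinter. Using Lagrange interpolation, we show that every finite cover of $S$ is dominated by the base change of a finite cover of $R$, and the theorem follows in one line. We then deduce their results on Henselization and completion. The same interpolation identity proves \'etale ascent for all Noetherian derived splinters.
\end{abstract}

\maketitle

\section{Introduction}

Call a ring map $R \to T$ a \emph{finite cover} if $T$ is a finite $R$-module and $\Spec(T) \to \Spec(R)$ is onto. A Noetherian ring $R$ is a \emph{splinter} if every finite cover $R \to T$ admits an $R$-linear map $T \to R$ sending $1$ to $1$. Regular rings are splinters by the direct summand theorem of Hochster \cite{Hoc73} and Andr\'e \cite{And18}, so the condition singles out a class of mild singularities. One expects such a class to be stable under \'etale extensions, and Datta and Tucker proved that it is.

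\begin{mainthm}[{\cite[Theorem A]{DT19}}]
\label{thm:A}
Every essentially \'etale algebra over a Noetherian splinter is a splinter.
\end{mainthm}

\noindent There is no hypothesis on the characteristic, and none of excellence. The purpose of this paper is to give a proof of Theorem \ref{thm:A} that takes about a page and uses only textbook commutative algebra.

The proof in \cite{DT19} first treats the Henselization of a local splinter. That step uses the normality of splinters, Matlis duality and Hochster's theory of approximately Gorenstein rings \cite{Hoc77} to turn splitting into a question about contracted ideals. The question is settled with Zariski's Main Theorem and the Galois action on the primes of an absolute integral closure. The structure of quasi-finite algebras over Henselian rings then reduces Theorem \ref{thm:A} to finite \'etale maps, where duality applies.

Several later papers address related ascent problems. Lyu proved ascent along regular local maps whose closed fiber is a field, and along all regular maps in equal characteristic \cite[Theorems 1.1 and 1.3]{Lyu22a}; both proofs take Theorem \ref{thm:A} as an input. Krah and Vial study ascent along finite covers of schemes that need not be affine \cite[\S 5]{KV23}. They also record a simpler argument, suggested by Schwede, for \emph{finite} \'etale morphisms of Nagata schemes \cite[Remark 5.8]{KV23}. Most of the work in Theorem \ref{thm:A}, however, has come from maps that are not finite.

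\subsection{Structure of the proof of Theorem \ref{thm:A}}
If $S$ is not finite over $R$, a finite cover of $S$ need not be finite over $R$, and the hypothesis on $R$ does not apply to it directly. We get around this with the following statement, in which splinters play no part.

\begin{keyprop}
Let $R$ be a Noetherian ring, $S$ an essentially \'etale $R$-algebra, and $S \to T$ a finite cover. Then there are a finite cover $R \to D$ and an $S$-algebra map $T \to D \otimes_R S$.
\end{keyprop}

\noindent A splitting $D \to R$ then gives the splitting $T \to D \otimes_R S \to S$, which proves Theorem \ref{thm:A}. To find $D$, we choose a point of $T$ above each geometric generic point of $S$, and we check by Lagrange interpolation that the resulting map has coefficients integral over $R$. Beyond first properties of integral extensions, the only result quoted is the local description of \'etale algebras by one monic polynomial. This standard consequence of Zariski's Main Theorem is also recalled in \cite[Remark 3.1.1]{DT19}.

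The ingredients have precedents. The closest is a theorem of Lyu \cite[Theorem 5.1]{Lyu22b}, who obtains \'etale ascent for \emph{birational} derived splinters from the analogue of Proposition \ref{prop:domination} for proper birational maps; that analogue is proved by flattening. The principle that \'etale algebras become locally trivial over an absolute integral closure goes back at least to Artin \cite{Art71}, and a version for finite covers, due to Gabber, appears in \cite[\S 2]{Bha12b}. The interpolation argument is the classical proof that integral closure commutes with \'etale base change \cite[\stag{03GD} and \stag{03GE}]{Stacks}. Our contribution is the observation that this argument already suffices for Theorem \ref{thm:A}.

With this approach, the result on Henselization comes after Theorem \ref{thm:A}, by passage to a limit. The result on completion follows by a standard approximation argument. Like Lyu's proof of it in \cite{Lyu22a}, that argument relies on Popescu's theorem, which we use nowhere else.

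\begin{mainthm}[{\cite[Theorem B and Corollary 3.3.3]{DT19}}]
\label{thm:B}
For a Noetherian local ring $R$ with Henselization $R^h$ and strict Henselization $R^{sh}$, if one of $R$, $R^h$, $R^{sh}$ is a splinter, then all three are.
\end{mainthm}

\begin{mainthm}[{\cite[Theorem C]{DT19}}]
\label{thm:C}
A Noetherian local ring with geometrically regular formal fibers is a splinter exactly when its completion is one.
\end{mainthm}

Interpolation also works in the derived category. A Noetherian ring $R$ is a \emph{derived splinter} \cite{Bha12a} if $R \to \RG(X,\cO_X)$ has a left inverse in $\mathbf{D}(R)$ whenever $X \to \Spec(R)$ is proper and surjective.

\begin{mainthm}
\label{thm:D}
Every essentially \'etale algebra over a Noetherian derived splinter is a derived splinter.
\end{mainthm}

\noindent In \cite[Corollary 3.3.5]{DT19} this is obtained for local rings in two cases. In positive residue characteristic it is deduced from the equivalence of splinters and derived splinters, which rests on \cite{Bha12a} and on announced work of Bhatt and Lurie. For rings essentially of finite type over a field of characteristic $0$ it is deduced from the theory of rational singularities. Our proof needs neither input.

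\subsection{Outline of the paper}
Section \ref{sec:etale} proves Proposition \ref{prop:domination}, and Subsection \ref{subsec:ascent} finishes the proof of Theorem \ref{thm:A}. A reader who wants only that theorem can stop there. The rest of Section \ref{sec:proofs} proves Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:D}. Section \ref{sec:question} explains why the method does not reach smooth maps.

\subsection{Conventions}
Rings are commutative and unital. A ring map $R \to T$ \emph{splits} if some $R$-linear map $T \to R$ sends $1$ to $1$. Finite covers are stable under base change, since finite morphisms and surjective morphisms of schemes are. An element of an $R$-algebra is \emph{integral over $R$} if it is integral over the image of $R$.

\section{Properties of essentially \'etale maps}
\label{sec:etale}

In this section $R$ is a Noetherian ring and $S$ is an essentially \'etale $R$-algebra. As in \cite{DT19}, this means that $S$ is a localization of a finitely presented $R$-algebra and that, for each prime $\fq$ of $S$ with contraction $\fp$, the map $R_\fp \to S_\fq$ is flat and $S_\fq/\fp S_\fq$ is a finite separable field extension of $\kappa(\fp)$. In particular, $S$ is Noetherian and flat over $R$.

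\subsection{Basic properties}
We quote the local structure theorem for \'etale maps.

\begin{theorem}[{\cite[Chapitre V]{Ray70}, \cite[\stag{00U6} and \stag{00UE}]{Stacks}}]
\label{thm:standard}
For each prime $\fq$ of $S$ there are a monic polynomial $f \in R[x]$ and a prime $\fn$ of $B = R[x]/(f)$ such that $f' \notin \fn$ and $S_\fq \cong B_\fn$ as $R$-algebras.
\end{theorem}

The familiar description of the geometric fibers follows.

\begin{lemma}
\label{lem:fibers}
If $R \to L$ is a map to an algebraically closed field, then $L \otimes_R S$ is a finite, possibly empty, product of copies of $L$.
\end{lemma}

\begin{proof}
The ring $L \otimes_R S$ is essentially of finite type over $L$, hence Noetherian. By Theorem \ref{thm:standard}, each of its local rings is the localization of some $L[x]/(f)$ at a simple root of $f$, and so equals $L$. Thus $L \otimes_R S$ is Artinian and is the product of these local rings.
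\end{proof}

\subsection{Interpolation and integral closure}
The next lemma is a special case of \cite[\stag{03GE}]{Stacks}. We give the proof, since it contains the only computation needed for Theorem \ref{thm:A}.

\begin{lemma}
\label{lem:integral}
Let $\Omega$ be an $R$-algebra that is a finite product of algebraically closed fields, and let $\overline{R}$ be the integral closure of $R$ in $\Omega$. Then every element of $\Omega \otimes_R S$ that is integral over $S$ lies in the subring $\overline{R} \otimes_R S$.
\end{lemma}

\begin{proof}
By flatness, $\overline{R} \otimes_R S$ is indeed a subring of $\Omega \otimes_R S$. Membership in an $S$-submodule can be tested at the primes of $S$, so we may assume that $S = B_\fn$ with $B = R[x]/(f)$ as in Theorem \ref{thm:standard}. Integral closure commutes with localization, so the given element has the form $h/u$, where $u \in B \setminus \fn$ and $h \in \Omega \otimes_R B = \Omega[x]/(f)$ is integral over $B$. As $B$ is finite over $R$, the element $h$ is integral over $R$.

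Factor $f = \prod_{i=1}^n (x - a_i)$ over $\Omega$, with repeated roots allowed, and put $f_i = \prod_{j \neq i} (x - a_j)$. Then
\begin{equation}
\label{eq:lagrange}
f' = \sum_{i=1}^n f_i \qquad \text{and} \qquad (x - a_i) f_i = f.
\end{equation}
The second identity gives $h f_i = h(a_i) f_i$ in $\Omega[x]/(f)$. Summing over $i$, we obtain Lagrange's formula
\[
f' h = \sum_{i=1}^n h(a_i) f_i .
\]
Each $a_i$ lies in $\overline{R}$, being a root of $f$. Each $h(a_i)$ lies in $\overline{R}$ as well, being the image of $h$ under an $R$-algebra map $\Omega[x]/(f) \to \Omega$. Hence $f'h \in \overline{R}[x]/(f) = \overline{R} \otimes_R B$. Since $uf'$ is a unit of $S$, we conclude that $h/u \in \overline{R} \otimes_R S$.
\end{proof}

\subsection{Absolute integral closure and finite covers}
When $R$ is a domain, the ring $\overline{R}$ in the next proof is its absolute integral closure $R^+$.

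\begin{proposition}
\label{prop:domination}
For every finite cover $S \to T$ there are a finite cover $R \to D$ and an $S$-algebra map $\psi \colon T \to D \otimes_R S$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the product, over the minimal primes $\fp$ of $R$, of algebraic closures of the fields $\Frac(R/\fp)$. Let $\overline{R}$ be the integral closure of $R$ in $\Omega$. By Lemma \ref{lem:fibers}, $\Omega \otimes_R S$ is a finite product of algebraically closed fields. For each factor $L$, the $L$-algebra $T \otimes_S L$ is finite and nonzero, because $S \to T$ is a finite cover. Its quotient by a maximal ideal is $L$, which gives an $S$-algebra map $T \to L$. Together these maps form an $S$-algebra map
\[
\psi \colon T \to \Omega \otimes_R S.
\]
Since $T$ is integral over $S$, Lemma \ref{lem:integral} shows that $\psi(T) \subseteq \overline{R} \otimes_R S$.

Now $\overline{R}$ is the directed union of its module-finite $R$-subalgebras $D$. By flatness, $\overline{R} \otimes_R S$ is the directed union of the subrings $D \otimes_R S$, and one of these contains the finite $S$-module $\psi(T)$. The kernel of $R \to D$ is the nilradical of $R$, so $R \to D$ is a finite cover by lying over.
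\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\subsection{\'Etale ascent}
\label{subsec:ascent}
The splinter hypothesis now enters for the first time.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $S$ be essentially \'etale over the Noetherian splinter $R$, and let $S \to T$ be a finite cover. Take $D$ and $\psi$ from Proposition \ref{prop:domination}, and choose an $R$-linear map $\rho \colon D \to R$ with $\rho(1) = 1$. Then
\[
T \xrightarrow{\ \psi\ } D \otimes_R S \xrightarrow{\ \rho \otimes \id\ } S
\]
is $S$-linear and sends $1$ to $1$.
\end{proof}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item The proofs in Section \ref{sec:etale} use the Noetherian hypothesis on $R$ only to know that $R$ has finitely many minimal primes. So Proposition \ref{prop:domination} holds over any domain $R$, with $D \subseteq R^+$.

\item The key step of the original proof, \cite[Proposition 3.1.4]{DT19}, is a consequence. Its nontrivial part says that if $I$ is an ideal of a normal local domain $R$, then any $z \in R$ lying in $I(R^h)^+$ or $I(R^{sh})^+$ lies in $IR^+$. Such a $z$ lies in $IT$ for a finite extension $T$ of some faithfully flat, essentially \'etale $R$-algebra $S$. Applying $\psi$ and faithful flatness gives $z \in I(D \otimes_R S) \cap D = ID \subseteq IR^+$.
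\end{enumerate}
\end{remarks}

\subsection{Henselization of a splinter}
We need two well-known facts; compare \cite[Proposition 5.2.5]{AD21}.

\begin{lemma}
\label{lem:formal}
Let $S$ be a Noetherian ring.
\begin{enumerate}
\item If $S$ is a splinter and is faithfully flat over a Noetherian ring $R$, then $R$ is a splinter.
\item If $S$ is a filtered colimit of rings $S_\lambda$, then every finite cover of $S$ is the base change of a finite cover of some $S_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A finite cover $R \to D$ splits if and only if evaluation at $1$ is a surjection $\Hom_R(D,R) \to R$. As $D$ is finitely presented and $S$ is flat, tensoring this map with $S$ gives the evaluation map for the finite cover $S \to D \otimes_R S$. The latter is onto, and surjectivity descends by faithful flatness.

(2) A finite $S$-algebra is finitely presented, so it is the base change of a finitely presented algebra over some $S_\lambda$. After increasing $\lambda$, this algebra is finite and surjective on spectra \cite[\stag{01ZM}, \stag{01ZO} and \stag{07RR}]{Stacks}.
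\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $S$ be $R^h$ or $R^{sh}$. Then $S$ is Noetherian, faithfully flat over $R$, and a filtered colimit of essentially \'etale $R$-algebras $S_\lambda$ \cite[Chapitre VIII]{Ray70}. If $S$ is a splinter, so is $R$ by Lemma \ref{lem:formal}(1). If $R$ is a splinter, so is each $S_\lambda$ by Theorem \ref{thm:A}. By Lemma \ref{lem:formal}(2), every finite cover of $S$ is then the base change of a split map, and hence splits.
\end{proof}

\subsection{Completion of a splinter}
In this subsection we quote two further results.
\begin{itemize}
\item \emph{Popescu's theorem} \cite[\stag{07GC}]{Stacks}. If $R \to S$ is a flat map of Noetherian rings with geometrically regular fibers, then $S$ is a filtered colimit of smooth $R$-algebras.
\item \emph{Lifting of smooth points} \cite[\stag{07M7}]{Stacks}. If $P$ is a smooth $R$-algebra and $I \subseteq R$ is an ideal, then every $R$-algebra map $P \to R/I$ lifts to an $R$-algebra map $P \to R'$, for some \'etale $R$-algebra $R'$ such that $R/I \to R'/IR'$ is an isomorphism.
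\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $(R,\fm)$ be the local ring. If $\widehat{R}$ is a splinter, so is $R$ by Lemma \ref{lem:formal}(1). Conversely, assume that $R$ is a splinter, and let $\widehat{R} \to T$ be a finite cover. By Popescu's theorem and Lemma \ref{lem:formal}(2), we have $T = T_0 \otimes_P \widehat{R}$ for a smooth $R$-algebra $P$, an $R$-algebra map $P \to \widehat{R}$, and a finite cover $P \to T_0$.

For $n \geq 1$, lift $P \to \widehat{R}/\fm^n\widehat{R} = R/\fm^n$ to a map $P \to R'$, with $R'$ \'etale over $R$ and $R'/\fm^n R' = R/\fm^n$. The finite cover $R' \to T_0 \otimes_P R'$ splits by Theorem \ref{thm:A}. Reducing modulo $\fm^n$, we see that $R/\fm^n \to T/\fm^n T$ splits. Thus
\[
E_n = \{ \rho \in \Hom_{\widehat{R}}(T, R/\fm^n) : \rho(1) = 1 \}
\]
is nonempty, and it is a coset of a submodule in a module of finite length. The images in $E_n$ of the $E_k$ with $k \geq n$ form a descending chain of such cosets, so they stabilize. The stable images form an inverse sequence of nonempty sets with surjective transition maps. An element of its limit is an $\widehat{R}$-linear map $T \to \varprojlim R/\fm^n = \widehat{R}$ sending $1$ to $1$.
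\end{proof}

\subsection{Derived splinters}
For proper maps we replace $\overline{R}$ by a fiber product with one factor for each root of $f$. The identities \eqref{eq:lagrange} hold over any ring in which $f$ factors, and they are used just as before.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $S$ be essentially \'etale over the Noetherian derived splinter $R$, and let $Y \to \Spec(S)$ be proper and surjective. We must show that evaluation at $1 \in H^0(Y,\cO_Y)$ is a surjection
\[
\Hom_{\mathbf{D}(S)}(\RG(Y,\cO_Y), S) \to S.
\]
This map commutes with localization, since $\RG(Y,\cO_Y)$ is bounded with finitely generated cohomology. So we may assume that $S = B_\fn$ with $B = R[x]/(f)$ as in Theorem \ref{thm:standard}. We may also replace $Y$ by any proper $S$-scheme that surjects onto it. By Chow's lemma \cite[\stag{0200}]{Stacks}, we may therefore take $Y$ to be a closed subscheme of some $\mathbb{P}^N_S$.

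Let $Z$ be the disjoint union of the scheme-theoretic image of $Y$ in $\mathbb{P}^N_B$ and those irreducible components of $\Spec(B)$ that do not pass through $\fn$. Then $Z \times_B S = Y$. The map $Z \to \Spec(B)$ is proper and its image contains every minimal prime, so it is surjective.

By adjoining roots one at a time, choose a finite free extension $R \subseteq A$ over which $f = \prod_{i=1}^n (x - a_i)$, and define $f_i \in A[x]$ as before. Let $Z_i$ be the base change of $Z$ along the $R$-algebra map $B \to A$ with $x \mapsto a_i$. Set
\[
X = Z_1 \times_A \dots \times_A Z_n .
\]
Then $X \to \Spec(R)$ is proper and surjective, so there is a morphism $\rho \colon \RG(X,\cO_X) \to R$ in $\mathbf{D}(R)$ sending $1$ to $1$.

Let $X_i$ be the closed subscheme of $X_B = X \times_R B$ defined by $x = a_i$. It projects isomorphically onto $X$, and the composite $X_i \cong X \to Z_i \to Z$ is a morphism of $B$-schemes. Since $(x - a_i) f_i = 0$ on $X_B$, multiplication by $f_i$ defines an $\cO_{X_B}$-linear map $\cO_{X_i} \to \cO_{X_B}$. We obtain morphisms
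\[
\lambda_i \colon \RG(Z,\cO_Z) \to \RG(X_i,\cO_{X_i}) \xrightarrow{\ f_i\ } \RG(X_B,\cO_{X_B}) \cong \RG(X,\cO_X) \otimes_R B
\]
in $\mathbf{D}(B)$, where the isomorphism is flat base change. As $\lambda_i(1) = f_i$ and $\sum_i f_i = f'$, the morphism
\[
(\rho \otimes \id) \circ (\lambda_1 + \dots + \lambda_n) \colon \RG(Z,\cO_Z) \to B
\]
sends $1$ to $f'$. Localizing at $\fn$ and dividing by the unit $f'$ gives a morphism $\RG(Y,\cO_Y) \to S$ sending $1$ to $1$.
\end{proof}

\section{An open question}
\label{sec:question}

Datta and Tucker reduce the ascent of splinters along arbitrary regular maps to the following problem \cite[Remark 4.0.1]{DT19}.

\begin{question}
Does the splinter property pass from a Noetherian ring $R$ to $R[x]$?
\end{question}

The answer is yes when $R$ contains a field \cite[Theorem 1.1]{Lyu22a}, and Diembeck has recently proved the analogue for birational derived splinters in every characteristic \cite[Theorem 3.1]{Die26}. We know of no answer for splinters in mixed characteristic, where a positive one would imply the direct summand theorem \cite[Remark 4.0.1]{DT19}.

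Proposition \ref{prop:domination} does not extend to polynomial rings. Take $R = k$ an algebraically closed field, $S = k[x]$ and $T = k[x^{1/2}]$. Every finite cover $D$ of $k$ has a $k$-algebra map to $k$, so an $S$-algebra map $T \to D \otimes_k S$ would produce a square root of $x$ in $k[x]$.

\end{document}
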